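# A SHORT PROOF OF THE LIMIT THEOREMS FOR WEIGHTED EMPIRICAL LIKELIHOOD IN TWO-SAMPLE SEMIPARAMETRIC MODELS

Claude

*Autonomous unpublished manuscript*

Ren (2008) introduced a semiparametric maximum likelihood estimator $(\tilde\theta_n,\tilde F_n)$ for two-sample models with censored data. That paper proved strong consistency of the pair, asymptotic normality of $\tilde\theta_n$ and weak convergence of $\sqrt n(\tilde F_n-F_0)$. We obtain all of these results from one exact identity and one elementary inequality. The proof needs no preliminary boundedness argument, no subsequences and no second-order Taylor expansions. It also dispenses with three of the original conditions on the model and with the third-moment condition.

*Key words and phrases.* Biased sampling, case-control data, censored data, empirical likelihood, logistic regression.

**1. Introduction.** We study two independent samples on $[0,\infty)$:

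$$
\begin{aligned}
&X_1,\dots,X_{n_0}\ \text{ i.i.d. with d.f. } F_0 \text{ and density } f_0(x),\\
&Y_1,\dots,Y_{n_1}\ \text{ i.i.d. with d.f. } G_0 \text{ and density } \varphi(x;\theta_0)f_0(x).
\end{aligned}\tag{1.1}
$$

The function $\varphi\ge0$ is known, while the distribution function (d.f.) $F_0$ and the parameter $\theta_0$ are not. The parameter set $\Theta\subset\mathbb R^q$ is an open interval ($q=1$) or an open rectangle ($q=2$), possibly unbounded. Either sample may be right censored, doubly censored, interval censored or partly interval-censored.

EXAMPLE 1 (*Biased sampling model*). Take $\varphi(x;\theta)=\theta w(x)$, with $\theta>0$ and a known monotone weight $w$. For complete samples, see Vardi [12] and Gill, Vardi and Wellner [4].

EXAMPLE 2 (*Case-control logistic regression model*). Take $\varphi(x;\theta)=e^{\alpha+\beta x}$, with $\theta=(\alpha,\beta)^\top$. For complete samples, see Prentice and Pyke [7] and Qin and Zhang [8].

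Ren [10] treated (1.1) under all of these censoring schemes by means of weighted empirical likelihood. Cai and Chen [2] later studied density ratio models under Type I censoring, but we know of no other proof of Ren's theorems. The proof in [10] first shows that $\tilde\theta_n$ is bounded, by excluding one at a time the ways in which it could escape. It then identifies the limit points. Finally, it expands both the score and $\tilde F_n$ to second order and controls the remainders by third moments.

Our argument is more direct. After a change of parameter $\theta\mapsto\delta$ that sends $\theta_0$ to $0$, the estimating equation takes the exact form $J_n(\delta)\delta=S_n$, where $S_n$ is linear in the one-sample estimators. Every solution satisfies

$$
\kappa_n\frac{|\delta|}{1+|\delta|}\le |S_n|,
$$

where $\kappa_n$ has a positive limit. Consistency follows from the inequality, and asymptotic normality from the equation. The error of $\tilde F_n$ is governed by the first column of the same matrix, with the integral stopped at $t$.

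The tools are not new. Writing a score equation with an averaged Hessian is a standard device. The lower bound on the secant slope of the logistic function is Lemma 9 of Faury, Abeille, Calauzènes and Fercoq [3], which builds on Bach [1]. The exponential bound behind it already appears in Section 5 of Hjort and Pollard [5]. We reprove both bounds below.

The closest general methods are the convexity lemmas of [5] and the deterministic fixed point bounds of Kuchibhotla [6]. The former give convergence in probability and the latter locate a root near $\theta_0$. Either would need a further argument for $\tilde F_n$, and we use neither. Our contribution is to observe that Ren's general model is exactly logistic in $\delta$, and that the secant bound, used with an unbounded covariate, then gives both theorems.

Section 2 recalls the likelihood, and Section 3 states the theorems. Sections 4 and 5 return to the two examples. All proofs are in the Appendix, and they use no result of [10]. The applications in [10] to likelihood ratios and goodness-of-fit testing are not revisited.

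**2. Weighted empirical likelihood.** Let $\hat F$ and $\hat G$ be the nonparametric maximum likelihood estimators (NPMLE) computed separately from the two observed samples. They are independent step functions, each with finitely many jumps and total mass at most one. Write $F\{x\}$ for the jump of $F$ at $x$. The weighted empirical likelihood of Ren [9, 10] for model (1.1) is

$$
L(\theta,F)=\prod_{x:\,\hat F\{x\}>0}F\{x\}^{\,n_0\hat F\{x\}}\prod_{y:\,\hat G\{y\}>0}\big[\varphi(y;\theta)F\{y\}\big]^{n_1\hat G\{y\}}.\tag{2.1}
$$

Thus the censoring enters only through $\hat F$ and $\hat G$. We put

$$
n=n_0+n_1,\qquad \rho_i=n_i/n,\qquad \hat\mu=\rho_0\hat F+\rho_1\hat G,\qquad \mu_0=\rho_0F_0+\rho_1G_0,
$$

and $\varphi_0=\varphi(\cdot\,;\theta_0)$. Integrals $\int_0^t$ are over $[0,t]$, and integrals without limits are over $[0,\infty)$. We write $|\cdot|$ for the Euclidean or operator norm, and $\|\cdot\|$ for the supremum norm.

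**3. SPMLE and asymptotic results.** The structural assumption on the model is the following.

(AS0) $\nabla_\theta\varphi(x;\theta)=\varphi(x;\theta)h_1(\theta)z(x)$, where $h_1$ is positive and continuous on $\Theta$. If $q=1$, then $z\equiv1$ and we set $h_2\equiv0$. If $q=2$, then $z=(1,h_2)^\top$, where $h_2\ge0$ is monotone on $[0,\infty)$ and strictly monotone on the support of $F_0$.

As in (3.10)–(3.11) of [10], the semiparametric maximum likelihood estimator (SPMLE) is defined through the likelihood equations associated with (2.1), whether or not $\hat F$ and $\hat G$ have mass one. That is, $\tilde\theta_n$ solves

$$
\int\frac{z(x)\varphi(x;\theta)}{\rho_0+\rho_1\varphi(x;\theta)}\,d\hat F(x)=\int\frac{z(x)}{\rho_0+\rho_1\varphi(x;\theta)}\,d\hat G(x),\tag{3.1}
$$

and

$$
\tilde F_n(t)=\int_0^t\frac{d\hat\mu(x)}{\rho_0+\rho_1\varphi(x;\tilde\theta_n)}.\tag{3.2}
$$

When (3.1) has no solution, $\tilde\theta_n$ is any fixed point of $\Theta$. The other assumptions keep their numbers from [10]. All limits are as $n\to\infty$.

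(AS1) $\varphi_0$ is monotone.

(AS2) $\rho_0,\rho_1\in(0,1)$ do not depend on $n$.

(AS3) For some covariance matrices $V_F$ and $V_G$,

$$
\begin{aligned}
A_n&\equiv\sqrt{n_0}\int\frac{z\varphi_0}{\rho_0+\rho_1\varphi_0}\,d(\hat F-F_0)\xrightarrow{D}N(0,V_F),\\
B_n&\equiv\sqrt{n_1}\int\frac{z}{\rho_0+\rho_1\varphi_0}\,d(\hat G-G_0)\xrightarrow{D}N(0,V_G).
\end{aligned}
$$

(AS4) $\|\hat F-F_0\|\to0$ and $\|\hat G-G_0\|\to0$ almost surely.

(AS5) For $k=1,2$, almost surely $\int h_2^k\,d\hat F\to\int h_2^k\,dF_0<\infty$ and $\int h_2^k\,d\hat G\to\int h_2^k\,dG_0<\infty$.

(AS6) In $(D[0,\infty],\|\cdot\|)$, the processes $\sqrt{n_0}(\hat F-F_0)$ and $\sqrt{n_1}(\hat G-G_0)$ converge weakly, together with $A_n$ and $B_n$ respectively, to tight centered Gaussian limits.

To describe the limits, let

$$
p=\frac{\rho_1\varphi_0}{\rho_0+\rho_1\varphi_0},\qquad v=p(1-p),\qquad J=\int zz^\top v\,d\mu_0,\qquad b(t)=\int_0^tzv\,d\mu_0.\tag{3.3}
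$$

THEOREM 1. *Suppose that* (1.1) *and* (AS0)–(AS5) *hold. Then, with probability one,* (3.1) *has exactly one solution for all large $n$. Moreover:*

(i) $\tilde\theta_n\to\theta_0$ *almost surely;*

(ii) $\sqrt n(\tilde\theta_n-\theta_0)\xrightarrow{D}N(0,\Sigma_0)$, *where*

$$
\Sigma_0=\frac{\rho_0\rho_1}{h_1(\theta_0)^2}\,J^{-1}(\rho_1V_F+\rho_0V_G)J^{-1};
$$

(iii) $\|\tilde F_n-F_0\|\to0$ *almost surely.*

THEOREM 2. *Suppose that* (1.1) *and* (AS0)–(AS6) *hold. Then $\sqrt n(\tilde F_n-F_0)$ converges weakly in $(D[0,\infty],\|\cdot\|)$ to a centered Gaussian process.*

REMARK 1 (*Assumptions omitted*). These are Theorems 1 and 2 of [10]. That paper also assumes that $h_1$ is twice differentiable, that (AS5) holds for $k=3$, and that $\varphi(x;\theta)$ is monotone in $x$ for every $\theta$. It further imposes conditions (AS1)(b)–(d), on the monotonicity of $\varphi$ in $\theta$ and on its behavior at the boundary of $\Theta$. None of these is needed here. For unique existence and for parts (i) and (iii), we also do not use (AS3) or the case $k=2$ of (AS5).

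REMARK 2 (*Joint convergence*). In [10], (AS3) is written one coordinate at a time and (AS6) is listed separately from it. The proofs there use these limits jointly, after displays (A.7) and (A.15) of that paper, and we have made this reading explicit. It affects only Theorem 1(ii) when $q=2$, and Theorem 2 when $h_2$ is unbounded; see the end of the proof of Theorem 2. Proposition 1 below shows that in these two cases no proof from the listed assumptions can do without it. The almost sure expansions (A.10) and (A.12), from which the limit laws are read off, require neither (AS3) nor (AS6).

**4. Biased sampling models.** In Example 1 we have $z\equiv1$ and $h_1(\theta)=1/\theta$, and the new parameter is $\delta=\ln(\theta/\theta_0)$. Conditions (AS0), (AS1) and (AS5) hold automatically, so strong consistency requires only (AS2) and (AS4). The limiting variance is

$$
\Sigma_0=\theta_0^2\rho_0\rho_1(\rho_1V_F+\rho_0V_G)/J^2,\qquad J=\rho_0\int p\,dF_0.
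$$

**5. Case-control logistic regression models.** In Example 2 we have $z=(1,x)^\top$, $h_1\equiv1$ and $\delta=\theta-\theta_0$. Conditions (AS0) and (AS1) hold, and Lemma 1 of the Appendix bounds $|\tilde\theta_n-\theta_0|$ directly for each sample. This model also shows why the joint reading in Remark 2 is needed.

PROPOSITION 1. *In Example 2 there are independent step d.f.'s $\hat F,\hat G$ with the following properties. They satisfy* (AS4), *and* (AS5) *for $k=1,2,3$. The two processes in* (AS6), *taken alone, have tight centered Gaussian limits. In addition, either of the following can be arranged:*

(a) *every coordinate of $A_n$ and $B_n$ is asymptotically centered normal, but the conclusion of Theorem* 1(ii) *fails;*

(b) (AS3) *holds, but the conclusion of Theorem* 2 *fails.*

The $\hat F$ constructed for this purpose is not an NPMLE. The proposition concerns only what follows from the assumptions, and the proofs of the theorems do not use it.

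## APPENDIX

Model (1.1) gives $d\mu_0=(\rho_0+\rho_1\varphi_0)\,dF_0$, so

$$
(1-p)\,d\mu_0=\rho_0\,dF_0,\qquad p\,d\mu_0=\rho_1\,dG_0.\tag{A.1}
$$

Define $S_n=\rho_1\int z\,d\hat G-\int zp\,d\hat\mu$. By (A.1), this expression vanishes when $F_0,G_0$ replace $\hat F,\hat G$. Hence

$$
S_n=\rho_1\int z(1-p)\,d(\hat G-G_0)-\rho_0\int zp\,d(\hat F-F_0),\tag{A.2}
$$

that is,

$$
\sqrt n\,S_n=\rho_0\sqrt{\rho_1}\,B_n-\rho_1\sqrt{\rho_0}\,A_n.\tag{A.3}
$$

*The change of parameter.* For $\theta=\theta_0+re\in\Theta$ with $r\ge0$ and $|e|=1$, put

$$
\delta(\theta)=e\int_0^rh_1(\theta_0+ue)\,du.
$$

Along the segment from $\theta_0$ to $\theta$, (AS0) is a linear differential equation for $\varphi$. Its solution is

$$
\varphi(x;\theta)=\varphi_0(x)\exp\{\delta(\theta)^\top z(x)\}.\tag{A.4}
$$

The map $\delta$ sends each ray from $\theta_0$ into the parallel ray from $0$, and $|\delta|$ increases along it at rate $h_1>0$. This rate is bounded away from zero near $\theta_0$. So $\delta$ is one-to-one, its range contains a ball about $0$, and $\delta(\theta)\to0$ forces $\theta\to\theta_0$. By continuity of $h_1$,

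$$
\delta(\theta)=[h_1(\theta_0)+o(1)](\theta-\theta_0)\qquad\text{as }\theta\to\theta_0.\tag{A.5}
$$

*The exact equation.* Suppressing the dependence on $x$, let

$$
\pi(s)=\frac{pe^s}{1-p+pe^s},\qquad m(s)=\int_0^1\pi'(us)\,du,
$$

so that $\pi(s)=p+sm(s)$. We claim that

$$
\frac{v}{1+|s|}\le m(s)\le1,\qquad |m(s)-v|\le\min(1,|s|).\tag{A.6}
$$

Since $\pi'=\pi(1-\pi)$, we have $0\le\pi'\le1$, $|\pi''|\le1$ and $\pi'(0)=v$, which give the two upper bounds. Also, $\pi'(s)=ve^s/(1-p+pe^s)^2\ge ve^{-|s|}$. For $s\ne0$, therefore,

$$
m(s)\ge v\,\frac{1-e^{-|s|}}{|s|}\ge\frac{v}{1+|s|},
$$

where the last step is $e^{|s|}\ge1+|s|$. As $m(0)=v$, this proves (A.6).

Write $d=\delta(\theta)$. By (A.4), $\rho_1\varphi/(\rho_0+\rho_1\varphi)=\pi(d^\top z)$. After multiplication by $\rho_0\rho_1$, equation (3.1) thus reads $\int z\,\pi(d^\top z)\,d\hat\mu=\rho_1\int z\,d\hat G$. Subtracting $\int zp\,d\hat\mu$ from both sides shows that (3.1) is equivalent to

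$$
J_n(d)\,d=S_n,\qquad\text{where }J_n(d)=\int zz^\top m(d^\top z)\,d\hat\mu.\tag{A.7}
$$

LEMMA 1. *Let $\kappa_n$ be the smallest eigenvalue of $K_n=\int zz^\top v|z|^{-1}\,d\hat\mu$. If $|S_n|<\kappa_n/2$, then* (A.7) *has exactly one solution $d\in\mathbb R^q$, and $|d|\le2|S_n|/\kappa_n$.*

PROOF. Since $|z|\ge1$, we have $1+|d^\top z|\le(1+|d|)|z|$. Hence (A.6) gives, for every $d$,

$$
d^\top J_n(d)\,d\ge\frac{\kappa_n|d|^2}{1+|d|}.\tag{A.8}
$$

For a solution, the left side equals $d^\top S_n$. So $\kappa_n|d|\le(1+|d|)|S_n|\le|S_n|+\kappa_n|d|/2$, which is the stated bound.

For unique existence, note that $J_n(d)d-S_n$ is the gradient of

$$
Q(d)=\int\ln\big(1-p+pe^{d^\top z}\big)\,d\hat\mu-\rho_1\int d^\top z\,d\hat G,
$$

which is essentially the function $R_n$ of [10]. Its Hessian $\int zz^\top\pi'(d^\top z)\,d\hat\mu$ is positive definite, because $K_n$ is and $\pi'>0$ wherever $v>0$. So there is at most one solution. On the unit sphere, (A.8) gives $d^\top\nabla Q(d)\ge\kappa_n/2-|S_n|>0$. The minimum of $Q$ over the closed unit ball is therefore interior, and it is a solution. $\square$

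The next lemma is the familiar fact that weak convergence, together with convergence of a moment, gives convergence of all integrals dominated by that moment.

LEMMA 2. *Let $k=1$ or $2$. Fix an outcome at which the limits in* (AS4), *and in* (AS5) *for this $k$, hold. If $f$ is continuous outside a countable set and $|f|\le C(1+h_2^k)$, then $\int_0^tf\,d\hat F\to\int_0^tf\,dF_0$ uniformly in $t\in[0,\infty]$. The same is true for $(\hat G,G_0)$, and hence for $(\hat\mu,\mu_0)$.*

PROOF. By (AS4) and the portmanteau theorem, $\int g\,d\hat F\to\int g\,dF_0$ for every bounded $g$ that is continuous $F_0$-almost everywhere. Now let $g\ge0$ be continuous outside a countable set, which is $F_0$-null. Truncating $g$ at $M$ and letting $M\to\infty$ gives $\liminf\int g\,d\hat F\ge\int g\,dF_0$.

Apply this to $g=C(1+h_2^k)\pm fI_{[0,t]}$, and cancel the first term by (AS4) and (AS5). This proves convergence for each $t\in[0,\infty]$. For uniformity we may assume $f\ge0$ and use Pólya's theorem: nondecreasing functions converging pointwise on $[0,\infty]$ to a finite continuous limit converge uniformly. $\square$

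Since $p$ and $h_2$ are monotone, each integrand to which we apply Lemma 2 is continuous outside a countable set. In the proofs of the theorems we fix an outcome as in that lemma, except when taking limits in distribution.

PROOF OF THEOREM 1(i) AND OF UNIQUE EXISTENCE. Lemma 2 with $k=1$ and (A.2) give $S_n\to0$ and $K_n\to K=\int zz^\top v|z|^{-1}\,d\mu_0$.

Both $K$ and $J$ are positive definite. Indeed, $v\,d\mu_0=\rho_1(1-p)\,dG_0$ is a nonzero measure without atoms, carried by the support of $F_0$. On that support, $c^\top z$ has at most one zero for each $c\neq0$.

So $\kappa_n$ has a positive limit. By Lemma 1, for large $n$ equation (A.7) has a unique solution $\delta_n$, and $\delta_n\to0$. By the properties of the map $\delta$, equation (3.1) then has the unique solution $\tilde\theta_n=\delta^{-1}(\delta_n)$ for large $n$, and $\tilde\theta_n\to\theta_0$. $\square$

PROOF OF THEOREM 1(ii). Let $\varepsilon>0$. Eventually $|\delta_n|\le\varepsilon$, so (A.6) and Lemma 2 with $k=2$ give

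$$
\limsup_n\int|z|^2\,|m(\delta_n^\top z)-v|\,d\hat\mu\le\int|z|^2\min(1,\varepsilon|z|)\,d\mu_0.
$$

The right side tends to $0$ with $\varepsilon$, by dominated convergence. Applying Lemma 2 also to $zz^\top v$, we obtain

$$
\int_0^tzz^\top m(\delta_n^\top z)\,d\hat\mu\to\int_0^tzz^\top v\,d\mu_0\qquad\text{uniformly in }t\in[0,\infty].\tag{A.9}
$$

In particular $J_n(\delta_n)\to J$, and (A.7) gives $\delta_n=J^{-1}S_n+o(|S_n|)$. By (A.5),

$$
\tilde\theta_n-\theta_0=h_1(\theta_0)^{-1}J^{-1}S_n+o(|S_n|)\qquad\text{almost surely}.\tag{A.10}
$$

By (A.3), (AS3) and independence, $\sqrt nS_n\xrightarrow{D}N(0,\rho_0\rho_1(\rho_1V_F+\rho_0V_G))$. Slutsky's lemma completes the proof. $\square$

PROOF OF THEOREM 1(iii). The integrand in (3.2) equals $[1-\pi(\delta_n^\top z)]/\rho_0$. Using $\pi(s)=p+sm(s)$ and (A.1), we get the exact identity

$$
\rho_0[\tilde F_n(t)-F_0(t)]=\int_0^t(1-p)\,d(\hat\mu-\mu_0)-b_n(t)^\top\delta_n,\tag{A.11}
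$$

where $b_n(t)=\int_0^tz\,m(\delta_n^\top z)\,d\hat\mu$. The first term tends to $0$ uniformly in $t$, by Lemma 2. The second is at most $|\delta_n|\int|z|\,d\hat\mu$ in absolute value, and this also tends to $0$. $\square$

PROOF OF THEOREM 2. The first column of (A.9) says that $b_n\to b$ uniformly. Put $TH(t)=\int_0^t(1-p)\,dH$. Then (A.11) becomes, almost surely and uniformly in $t$,

$$
\rho_0[\tilde F_n(t)-F_0(t)]=T(\hat\mu-\mu_0)(t)-b(t)^\top J^{-1}S_n+o(|S_n|).\tag{A.12}
$$

Let $H\in D[0,\infty]$ have bounded variation, with $H(0-)=0$. Since $1-p$ is monotone, the sets $I_y=\{1-p>y\}$ are intervals. By Fubini's theorem,

$$
TH(t)=\int_0^1\Big(\int_{I_y\cap[0,t]}dH\Big)\,dy,
$$

so $\|TH\|\le2\|H\|$. Such functions $H$ are dense, and hence $T$ extends to a continuous linear operator on $(D[0,\infty],\|\cdot\|)$.

By (AS6), (A.3) and independence, the pair $(\sqrt n(\hat\mu-\mu_0),\sqrt nS_n)$ has a tight centered Gaussian limit. By (A.12), $\sqrt n(\tilde F_n-F_0)$ is a fixed continuous linear image of this pair, up to a term that is $o_p(1)$ in norm. The theorem follows from the continuous mapping theorem and Slutsky's lemma [11, Sections 1.3–1.4], because continuous linear maps preserve centered Gaussian laws.

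Finally, suppose that $h_2$ is bounded. Then each coordinate of $zp$ and $z(1-p)$ is a difference of bounded monotone functions. The argument used for $T$ shows that $A_n$ and $B_n$ are continuous linear functionals of the two processes in (AS6). In this case the joint convergence follows from the convergence of those processes alone, as asserted in Remark 2. $\square$

PROOF OF PROPOSITION 1. Let $f_0(x)=2e^{-2x}$ and $\varphi_0(x)=e^x/2$, so that $1-p(x)=O(e^{-x})$. Let $\hat G$ be the empirical d.f. of the second sample. Independently of it, take $\xi\sim N(0,1)$ and a symmetric random sign $\eta$ independent of $\xi$.

Fix $c\in\{0,1\}$. The functions $1,p,xp$ are linearly independent. So there is a nonzero signed measure $H$, with a bounded and compactly supported density, such that

$$
\int dH=0,\qquad\int p\,dH=c,\qquad\int xp\,dH=0.
$$

With $L=\ln\ln n$, let $H_n$ have density $L^{-2}(I_{(2L,3L]}-I_{(L,2L]})$. It has total mass $0$ and total variation $2/L$, and $\int xp\,dH_n\to1$. Almost surely,

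$$
F_n^*=F_0+n_0^{-1/2}\xi(H+\eta H_n)
$$

is a d.f. for large $n$; when it is not, replace it by $F_0$. Let $\hat F$ be a step d.f. within $1/n$ of $F_n^*$, both in norm and in the integrals of $p,xp,x,x^2,x^3$. Then (AS4) and (AS5) hold for $k\le3$, and almost surely

$$
\sqrt{n_0}(\hat F-F_0)\to\xi H\ \text{ in norm},\qquad\rho_1A_n\to(c\xi,\eta\xi)^\top.
$$

If $a_1a_2\neq0$, then $a_1\xi+a_2\eta\xi$ is a mixture of two centered normal laws with different variances. It is not normal, even after an independent normal variable is added.

For $c=1$, it follows from (A.3) that the sum of the coordinates of $\sqrt nS_n$ has a nonnormal limit. Together with (A.10), this proves (a).

For $c=0$, (AS3) holds. By (A.12), the limit of $\sqrt{n\rho_0}\,[\tilde F_n(t)-F_0(t)]$ is $a_1\xi+a_2\eta\xi$ plus an independent normal variable, where

$$
a_1=TH(t),\qquad a_2=\int_0^t\ell v\,d\mu_0,\qquad \ell=z^\top J^{-1}(0,1)^\top.
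$$

Since $H\neq0$, we can choose $0<t<\infty$ with $a_1\neq0$. The function $\ell$ is affine and nonconstant, and $\int\ell v\,d\mu_0=0$. It therefore changes sign exactly once, and so $a_2\ne0$. This proves (b). $\square$
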